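\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\eps{\varepsilon}
\newcommand\AssI{{\rm Ass}_n^{\rm I}}
\newcommand\AssII{{\rm Ass}_n^{\rm II}}

\title[One associahedron in two families]{One associahedron in two families:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos, Santos and Ziegler (2015) proved that, up to linear isomorphism of normal fans, the Hohlweg--Lange and the Santos families of associahedra have exactly one member in common, the Chapoton--Fomin--Zelevinsky associahedron. We derive this directly from the definitions by comparing the signs of $n-1$ facet normals. The argument needs neither the automorphism group of the associahedron nor any analysis of the seed triangulation.

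As complements, not used in that proof, we give short proofs of the classification within each family and of the existence of the Santos associahedra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $n$-dimensional associahedron is a simple polytope with one facet for each diagonal of a convex $(n+3)$-gon, in which a set of facets has a common point exactly when no two of the diagonals cross. Its combinatorics goes back to Tamari and Stasheff, and its first constructions as a polytope to Haiman and Lee; see \cite{CSZ} for the history. Two exponentially large families of realizations have facet normals in $\{0,\pm1\}^n$:
\begin{itemize}
\item[$\circ$] the associahedra of \emph{type I}, due to Hohlweg and Lange \cite{HL}. They depend on a sequence $\sigma$ of $n-1$ signs and include Loday's realization \cite{Lo}.
\item[$\circ$] the associahedra of \emph{type II}, due to Santos \cite[Sec.~5]{CSZ}. They depend on a triangulation $T$ of the polygon and include the realization of Chapoton, Fomin and Zelevinsky \cite{CFZ}.
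\end{itemize}
Ceballos, Santos and Ziegler compared the two families up to \emph{normal isomorphism}, that is, up to linear isomorphism of normal fans. Their main result is the following.

\begin{theorem}[{\cite[Thms.~1.1 and 6.1]{CSZ}}]\label{thm:main}
Up to normal isomorphism, exactly one $n$-dimensional associahedron is both of type I and of type II. It is the Chapoton--Fomin--Zelevinsky associahedron.
\end{theorem}

The proof in \cite{CSZ}, the only one we know of, works in the polygon. It shows that every combinatorial automorphism of the associahedron is dihedral, and it determines in each family exactly which diagonals label parallel facets. It then superimposes the two lists and deduces the shape of $T$ in three steps. That the Chapoton--Fomin--Zelevinsky associahedron is of type I is quoted from earlier work.

We work with the normal vectors instead, and determine $\sigma$ rather than $T$. Use the normals of $n$ pairs of parallel facets as coordinate axes. In type II, all the remaining normals lie in one orthant. In type I, the remaining normals include $n-1$ vectors whose two non-zero coordinates can be read off from $\sigma$. These fit into one orthant only if $\sigma$ alternates. For example, the $3$-dimensional Loday associahedron has the normals $(-1,1,0)$ and $(0,-1,1)$. Their middle coordinates have opposite signs, so it is not of type~II.

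The use of parallel facets as an invariant comes from \cite{CSZ}, where the orthant also appears, as a means of listing the parallel facets in type II \cite[Prop.~5.5]{CSZ}. The parallel facets in type I were found in \cite[Lem.~2.2, Cor.~2.3]{HL}. That alternating signs give the fan of \cite{FZ,CFZ} is due to Reading \cite[Sec.~9]{Re}; see also \cite[Rem.~4.3]{HL} and \cite[Thm.~9.1]{RS}. We reprove what we need of these facts. The new step is the sign comparison, which replaces the three stages of the original proof.

Sections~\ref{sec:prelim}--\ref{sec:both} contain the definitions and the complete proof of Theorem~\ref{thm:main}. The only result we quote is the theorem of Hohlweg and Lange that defines their family. Section~\ref{sec:complements} is not needed for the proof. It recovers the other main results of \cite{CSZ} about the two families.

\section{Two notions for fans}\label{sec:prelim}

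Throughout, $Q$ is a convex $(n+3)$-gon and $[m]=\{1,\dots,m\}$. We assume $n\ge2$, since for $n\le1$ every associahedron is a point or a segment. Sides of $Q$ do not count as diagonals, and two distinct diagonals \emph{cross} if they meet in the interior of $Q$. The normal fan of an associahedron has one ray for each diagonal, and its cones are spanned by the sets of pairwise non-crossing diagonals.

\subsubsection*{Normal isomorphism}
Two polytopes are \emph{normally isomorphic} if some linear isomorphism maps the cones of one normal fan onto those of the other. Since $-\mathrm{id}$ is linear, it does not matter whether we use inner or outer normals.

\subsubsection*{Axes}
An \emph{axis} of a fan is a line through the origin both of whose halves are rays of the fan. Axes correspond to pairs of parallel facets, and linear isomorphisms preserve them.

\section{One formula for the realizations by Hohlweg--Lange}\label{sec:I}

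\subsection{The construction}
Extend $\sigma=(\eps_2,\dots,\eps_n)\in\{\pm1\}^{n-1}$ to
\[
(\eps_0,\dots,\eps_{n+2})=(+,-,\sigma,-,+).
\]
Draw $Q$ with vertices $0,\dots,n+2$ from left to right, where $k$ lies above a fixed horizontal line if $\eps_k=+$ and below it if $\eps_k=-$. The sides of $Q$ are $\{0,1\}$, $\{n+1,n+2\}$, and the pairs of successive vertices of the same sign.

For a diagonal $ab$, let $S_{ab}$ be the set of those $k\in[n+1]$ that lie strictly below the line through $a$ and $b$ or are positive endpoints of $ab$. (This form of the definition is from \cite[Sec.~1.1]{LP}. It gives the same sets as \cite[Def.~4.1]{CSZ}.) Hohlweg and Lange \cite[Thm.~1.1, Prop.~1.3]{HL} proved that
\[
\AssI(\sigma)=\Big\{x\in\R^{n+1}:\ \sum_{k\in[n+1]}x_k=\tbinom{n+2}2,\quad
\sum_{k\in S_{ab}}x_k\ge\tbinom{|S_{ab}|+1}2\ \text{ for all diagonals }ab\Big\}
\]
is an associahedron in which the inequality for $ab$ defines the facet of $ab$; see also \cite[Sec.~1.2]{LP}. The normal $u_{ab}$ of that facet is the class of $\sum_{k\in S_{ab}}e_k$ in $\R^{n+1}/\R(1,\dots,1)$.

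\subsection{Normal vectors}
For any two vertices $a<b$, define $z=z(ab)\in\{\pm1\}^{n+1}$ by
\begin{equation}\label{eq:z}
z_k=\begin{cases}
\phantom{-}\eps_a&\text{if }k\le a,\\
-\eps_k&\text{if }a<k<b,\\
\phantom{-}\eps_b&\text{if }k\ge b,
\end{cases}
\qquad k\in[n+1].
\end{equation}
If $ab$ is a side of $Q$, then $z$ is constant. If $ab$ is a diagonal, then $S_{ab}=\{k:z_k=+1\}$. Indeed, between $a$ and $b$ the line through them runs inside $Q$, so it passes above the negative vertices and below the positive ones. Beyond an endpoint it runs outside $Q$, above $Q$ if that endpoint is positive and below $Q$ if it is negative.

The classes $\omega_j$ of $e_1+\dots+e_j$, for $j\in[n]$, form a basis of $\R^{n+1}/\R(1,\dots,1)$, in which the class of $x$ has coordinates $x_j-x_{j+1}$. Hence $u_{ab}$ records the sign changes of $z$:
\begin{equation}\label{eq:u}
u_{ab}=\sum_{j=1}^n\frac{z_j-z_{j+1}}2\,\omega_j .
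\end{equation}

\begin{remark}[{compare \cite[Rem.~4.2]{CSZ}}]\label{rem:ends}
For $a\in\{0,1\}$ and $b\geq2$, formula \eqref{eq:z} gives $z_1=\eps_a$. So no normal changes if the vertices $0$ and $1$ exchange names, each keeping its sign. The same holds for $n+1$ and $n+2$. We may therefore choose $\eps_1=-\eps_0$ and $\eps_{n+1}=-\eps_{n+2}$ as we like.
\end{remark}

\begin{lemma}\label{lem:I}
The facet normals of $\AssI(\sigma)$ include
\begin{enumerate}
\item[\rm(a)] $\omega_j$ and $-\omega_j$, for $1\le j\le n$;
\item[\rm(b)] $\eps_i(\omega_{i-1}-\omega_i)$, for $2\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a sign $s$. Let $a$ be the last vertex $\le j$ of sign $s$, and let $b$ be the first vertex $>j$ of sign $-s$. Then $z_k=s$ for $k\le j$ and $z_k=-s$ for $k>j$, so $u_{ab}=s\omega_j$.

(b) Let $a$ and $b$ be the nearest vertices of sign $\eps_i$ to the left and to the right of $i$. Then $z_i=-\eps_i$ and $z_k=\eps_i$ for $k\ne i$, so $u_{ab}=\eps_i(\omega_{i-1}-\omega_i)$.

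In both cases $a$ and $b$ exist because $\{0,1\}$ and $\{n+1,n+2\}$ each contain both signs, and $ab$ is a diagonal because $z$ is not constant.
\end{proof}

\section{One orthant for the realizations by Santos}\label{sec:II}

\subsection{The construction}
Fix a triangulation $T=\{\delta_1,\dots,\delta_n\}$ of $Q$, the \emph{seed}, and a basis $\alpha_1,\dots,\alpha_n$ of a real vector space $V$. For each diagonal $\delta$ put
\[
v_\delta=-\alpha_j\quad\text{if }\delta=\delta_j,\qquad\qquad
v_\delta=\sum_{j\,:\ \delta\text{ crosses }\delta_j}\alpha_j\quad\text{if }\delta\notin T.
\]
Let $\F_T$ consist of the cones spanned by the vectors of pairwise non-crossing diagonals. We write $\AssII(T)$ for any polytope with normal fan $\F_T$. Such a polytope exists for every $T$ (see Proposition~\ref{prop:exist}), but the proof of Theorem~\ref{thm:main} does not use this.

The \emph{snake} is the triangulation whose diagonals form a zigzag path. The \emph{Chapoton--Fomin--Zelevinsky associahedron} is, by definition, $\AssII(T)$ for the snake $T$.

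\subsection{Normal vectors}

\begin{lemma}\label{lem:II}
Let $\F$ be a fan linearly isomorphic to $\F_T$, and let $\omega_1,\dots,\omega_n$ be a basis such that each line $\R\omega_j$ is an axis of $\F$. Then there are signs $s_1,\dots,s_n$ such that every ray of $\F$ lies on one of these axes or in the cone spanned by $s_1\omega_1,\dots,s_n\omega_n$.
\end{lemma}

\begin{proof}
We may assume $\F=\F_T$. Every ray is spanned by some $-\alpha_i$ or lies in the cone spanned by $\alpha_1,\dots,\alpha_n$. That cone contains no line, so every axis is one of the lines $\R\alpha_i$. After renumbering the $\alpha_i$ we thus have $\omega_j=c_j\alpha_j$ with $c_j\neq0$. Let $s_j$ be the sign of $c_j$.
\end{proof}

\section{Which associahedra are of both types?}\label{sec:both}

Theorem~\ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:both}
If $\AssI(\sigma)$ is normally isomorphic to an associahedron of type II, then $\sigma$ alternates. If $\sigma$ alternates, then $\AssI(\sigma)$ is normally isomorphic to the Chapoton--Fomin--Zelevinsky associahedron.
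\end{theorem}

\begin{proof}
Suppose that $\AssI(\sigma)$ is normally isomorphic to some $\AssII(T)$. By Lemma~\ref{lem:I}(a), Lemma~\ref{lem:II} applies to its normal fan and gives signs $s_1,\dots,s_n$. The normal $\eps_i(\omega_{i-1}-\omega_i)$ lies on none of the lines $\R\omega_j$, so
\[
s_{i-1}=\eps_i\quad\text{and}\quad s_i=-\eps_i\qquad\text{for }2\le i\le n.
\]
Hence $\eps_{i+1}=s_i=-\eps_i$ for $2\le i<n$. That is, $\sigma$ alternates.

Now suppose that $\sigma$ alternates. By Remark~\ref{rem:ends} we may assume that all of $\eps_0,\dots,\eps_{n+2}$ alternates. The diagonals of $Q$ are then the pairs $\delta_j=\{j,j+1\}$, $j\in[n]$, which form the snake, and the pairs $ab$ with $b\ge a+3$. Such a pair $ab$ crosses $\delta_j$ exactly when $a<j<b-1$.

Take the basis $\alpha_j=-\eps_j\omega_j$. By \eqref{eq:z} and \eqref{eq:u}, the normal of $\delta_j$ is $\eps_j\omega_j=-\alpha_j$. For $b\ge a+3$, the vector $z(ab)$ is constant up to position $a+1$, equals $-\eps_k$ at the positions $k=a+1,\dots,b-1$, and is constant from position $b-1$ on. So
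\[
u_{ab}=\sum_{a<j<b-1}(-\eps_j)\,\omega_j=\sum_{j\,:\ ab\text{ crosses }\delta_j}\alpha_j .
\]
Thus $u_\delta=v_\delta$ for every diagonal $\delta$, with the snake as seed. In both fans the cones are spanned by the non-crossing sets of diagonals, so the fans coincide.
\end{proof}

\section{Two complements}\label{sec:complements}

\subsection{Normal isomorphism within each family}
The next proposition shows in particular that the snake is the only seed, up to symmetry, that gives an associahedron of type~I. Part (i) is \cite[Cor.~5.7]{CSZ}. Part (ii) is \cite[Thm.~4.9]{CSZ}; its version for isometries is in \cite{BHLT}.

\begin{proposition}
\begin{enumerate}
\item[\rm(i)] $\AssII(T)$ and $\AssII(T')$ are normally isomorphic if and only if $T$ and $T'$ differ by a dihedral symmetry.
\item[\rm(ii)] $\AssI(\sigma)$ and $\AssI(\sigma')$ are normally isomorphic if and only if $\sigma'$ or $-\sigma'$ equals $\sigma$ or its reversal.
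\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency is clear in (i). In (ii), negating or reversing $(\eps_0,\dots,\eps_{n+2})$ negates or reverses all the vectors \eqref{eq:z}, and both operations are linear.

For necessity, let $L$ be a linear isomorphism of the normal fans. It induces a bijection of diagonals that preserves crossing. Call the diagonal joining the two neighbors of a vertex $p$ the \emph{ear} at $p$. A diagonal with $k$ vertices on one side is crossed by $k(n+1-k)$ others, and this is minimal exactly for the ears. So $L$ maps ears to ears.

(i) As in \cite[Lem.~2.2]{CSZ}, the bijection of diagonals is dihedral. Indeed, a diagonal crosses precisely the ears at its two endpoints. So the bijection comes from a permutation of the vertices, which preserves diagonals and hence sides.

It remains to see that it maps $T$ to $T'$. The flip of $\delta_j$ in $T$ has the vector $\alpha_j$, so by the proof of Lemma~\ref{lem:II} the axes of $\F_T$ are exactly the lines $\R\alpha_j$. Hence $L\alpha_j=c_j\alpha'_{\pi(j)}$ for a permutation $\pi$. Each $\delta_j$ shares a triangle of $T$ with another diagonal $\delta_k$. The apexes of the triangles beyond $\delta_j$ and $\delta_k$ span a diagonal with vector $\alpha_j+\alpha_k$. Its image lies on no axis, so it has non-negative coordinates, and $c_j>0$. Thus $L$ maps the rays of the $-\alpha_j$ to those of the $-\alpha'_j$.

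(ii) If $z(ab)$ changes sign both before and after position $k$, then $a<k<b$, so $z_k=-\eps_k$. Therefore $z$ and $-z$ cannot both come from diagonals if $z$ has two or more sign changes. So the axes are exactly the lines $\R\omega_j$, and $L\omega_j=c_j\omega_{\pi(j)}$ for a permutation $\pi$.

The ears at $0,1,n+1,n+2$ are the diagonals of Lemma~\ref{lem:I}(a) for $j=1$ and $j=n$. The other ears are those of Lemma~\ref{lem:I}(b). Hence $L$ maps the rays in (b) for $\sigma$ to the rays in (b) for $\sigma'$, and $\pi$ preserves adjacency of indices. After reversing $\sigma'$ if necessary, $\pi$ is the identity. Then $\eps_i(c_{i-1}\omega_{i-1}-c_i\omega_i)$ is a positive multiple of $\eps'_i(\omega_{i-1}-\omega_i)$ for every $i$. So all the $c_j$ are equal, and $\sigma'=\pm\sigma$.
\end{proof}

\subsection{Existence of the Santos associahedra}
In \cite[Thms.~5.1 and 5.2]{CSZ}, and similarly in \cite{MP}, one first proves that $\F_T$ is a complete fan and then that it is polytopal. The two steps can be merged. The relations in Cases 2 and 3 below are those of \cite[Lem.~5.3]{CSZ}, and the right-hand sides are a variant of the ones used there. The final step, counting tight inequalities and following flips, is a standard one; compare \cite{RSS}.

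\begin{proposition}\label{prop:exist}
Draw $Q$ with diameter at most $\frac12$, and let $|\delta|$ denote Euclidean length. Put $h_\delta=2n$ for $\delta\in T$ and $h_\delta=1+|\delta|$ for $\delta\notin T$. Then
\[
P=\{x\in V^*:\ \langle x,v_\delta\rangle\le h_\delta\ \text{ for all diagonals }\delta\}
\]
is an associahedron with normal fan $\F_T$.
\end{proposition}

\begin{proof}
We claim that if $\delta$ and $\delta'$ cross, then their inequalities are never both tight at a point of $P$. It suffices to find $c>0$ and a list of diagonals $\gamma$ with
\[
c\,v_\delta+v_{\delta'}=\sum_\gamma v_\gamma\qquad\text{and}\qquad c\,h_\delta+h_{\delta'}>\sum_\gamma h_\gamma .
\]
Note that $1<h_\gamma\le\frac32$ for $\gamma\notin T$. Given a triangle $t$ of $T$ and a vertex $p$ of $Q$, let $w_p$ be the sum of the $\alpha_j$ for which $\delta_j$ strictly separates $p$ from the interior of $t$. Then $w_p=0$ at the corners of $t$, and $v_{pq}=w_p+w_q$ for each diagonal $pq$ that meets the interior of $t$.

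\emph{Case 1: one of the two diagonals is in $T$.} Then $v_\delta+v_{\delta'}$ is a sum of at most $n-1$ vectors $\alpha_j$. Each $\alpha_j$ is the vector of the flip of $\delta_j$, which is not in $T$, and $2n>\frac32(n-1)$.

\emph{Case 2: neither is in $T$, and some $\delta_j$ crosses both.} Write $\delta=pr$ and $\delta'=qs$, with $p$ and $q$ on the same side of $\delta_j$. Then $ps$ and $qr$ also cross $\delta_j$. Taking $t$ adjacent to $\delta_j$ gives $v_{pr}+v_{qs}=v_{ps}+v_{qr}$. The triangle inequality at the crossing point gives $|pr|+|qs|>|ps|+|qr|$.

\emph{Case 3: neither is in $T$, and no $\delta_j$ crosses both.} The crossing point is then interior to a triangle $t$ of $T$. Call an endpoint of $\delta$ or $\delta'$ \emph{far} if it is not a corner of $t$. Each of the two diagonals has a far endpoint. Distinct far endpoints lie beyond distinct sides of $t$. So there are at most three of them, and any two span a diagonal that meets the interior of $t$. Say that $r$ is the only far endpoint of $\delta$. If $\delta'$ has one far endpoint $s$, then $v_\delta+v_{\delta'}=v_{rs}$ and $h_\delta+h_{\delta'}>2>h_{rs}$. If it has two, $q$ and $s$, then $2v_\delta+v_{\delta'}=v_{qr}+v_{rs}$ and $2h_\delta+h_{\delta'}>3\ge h_{qr}+h_{rs}$. This proves the claim.

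The set $P$ is bounded, because all $\pm\alpha_j$ are among the $v_\delta$, and it contains $0$ in its interior. At each vertex at least $n$ inequalities are tight. By the claim their diagonals do not cross, so there are exactly $n$ of them and they form a triangulation. Hence $P$ is simple, and the $n$ neighbors of a vertex correspond to the $n$ flips of its triangulation. Any two triangulations are connected by flips, so every triangulation occurs. The normal cones at the vertices of $P$ are therefore exactly the maximal cones of $\F_T$.
\end{proof}

\end{document}
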